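\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sr}{\Sigma_{\rho,\underline{\alpha}}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Solvability criteria for singular Liouville equations]{SHORT PROOFS OF THE SOLVABILITY CRITERIA FOR SINGULAR LIOUVILLE EQUATIONS ON COMPACT SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carlotto's theorem that the space $\Sr$ of weighted formal barycenters of a closed surface is contractible exactly when it is $p_1$-stable. The measures to which the lightest singular point can be added form a compact cone. Outside this cone every stratum is a manifold without boundary, and Poincar\'e duality modulo two finishes the argument. We also reprove his non-existence theorem for the singular Liouville equation with one weight close to $-1$. That proof uses one integration by parts and Jensen's inequality, and quotes no result from blow-up theory.
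\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Fix a closed, connected, orientable Riemannian surface $(\Sigma,g)$ of unit area, a smooth function $h>0$ on it, and distinct points $p_1,\ldots,p_m\in\Sigma$, with $m\geq1$. For $\rho>0$ and $\underline{\alpha}=(\alpha_1,\ldots,\alpha_m)\in(-1,0)^m$, the \textsl{singular Liouville equation} is
\begin{equation}\label{sing}
-\Delta_g u=\rho\left(\frac{he^{2u}}{\int_\Sigma he^{2u}\,dV_g}-1\right)-2\pi\sum_{i=1}^m\alpha_i(\delta_{p_i}-1).
\end{equation}
It governs conformal metrics with prescribed curvature and cone angle $2\pi(1+\alpha_i)$ at $p_i$ (see \cite{tr}), as well as vortices in self-dual gauge theories (see the survey \cite{ta}).

Let $G$ be the Green function, normalized by $\Delta_gG(x,\cdot)=\delta_x-1$ and $\int_\Sigma G(x,\cdot)\,dV_g=0$. A \textsl{solution} of \eqref{sing} is a function $u=v+2\pi\sum_i\alpha_iG(\cdot,p_i)$, where $v\in H^1(\Sigma)$ is a weak solution of
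\begin{equation}\label{mod}
-\Delta_g v+\rho=\rho\,\frac{\widetilde he^{2v}}{\int_\Sigma\widetilde he^{2v}\,dV_g},\qquad \widetilde h=h\,e^{4\pi\sum_i\alpha_iG(\cdot,p_i)}.
\end{equation}
This problem is variational. Label the points so that $\alpha_1\leq\ldots\leq\alpha_m$. For $\rho<4\pi(1+\alpha_1)$ a solution is found by minimization \cite{tr}. For larger $\rho$, Carlotto and Malchiodi \cite{cm} studied the low sublevels of the energy through the following space.

\begin{definition}
Put $\chi(p_i)=1+\alpha_i$, and $\chi(q)=1$ at all other points $q\in\Sigma$, which are called \textsl{regular}. For a finite set $J$ let $\chi(J)=\sum_{q\in J}\chi(q)$. The \textsl{space of formal barycenters} $\Sr$ consists of the finitely supported probability measures $\sigma$ on $\Sigma$ with
\[
4\pi\chi(\supp\sigma)<\rho .
\]
It carries the weak topology of duality with $C^1(\Sigma)$. The positive numbers of the form $4\pi\chi(J)$ are the \textsl{singular values}, and their set is denoted by $\mathfrak S$.
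\end{definition}

Their existence theorem \cite[Theorem 1.6]{cm} says that \eqref{sing} has a solution if $\rho\notin\mathfrak S$ and $\Sr$ is not contractible. They conjectured that contractibility can only occur for the following evident reason.

\begin{definition}\label{stable}
The space $\Sr$ is \textsl{$p_1$-stable} if, for every finite set $J\subset\Sigma$ (the empty set included),
\[
4\pi\chi(J)<\rho\quad\Longrightarrow\quad4\pi\chi(J\cup\{p_1\})<\rho .
\]
\end{definition}

For a nonempty space this says that the segment from any $\sigma\in\Sr$ to $\delta_{p_1}$ stays in $\Sr$. The conjecture was settled by Carlotto \cite{ca}, and our main purpose is to give a simpler proof of his result.

\begin{thm}[topological version]\label{top}
For all $\rho>0$ and $\underline\alpha\in(-1,0)^m$, contractibility of $\Sr$ is equivalent to $p_1$-stability.
\end{thm}

A finite set is made of $k$ regular points and of the points $p_i$ with $i$ in some set $I$, and every pair $(k,I)$ occurs. So the theorem may be restated as follows.

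\begin{thm}[algebraic version]\label{alg}
The space $\Sr$ fails to be contractible exactly when some $k\in\N$ and $I\subseteq\{2,\ldots,m\}$ satisfy
\begin{equation}\label{window}
k+\sum_{i\in I}(1+\alpha_i)<\frac{\rho}{4\pi}\leq k+\sum_{i\in I}(1+\alpha_i)+(1+\alpha_1).
\end{equation}
\end{thm}

The pair $(0,\emptyset)$ satisfies \eqref{window} precisely when the space is empty. If $\rho\notin\mathfrak S$ both inequalities are strict, as they are written in \cite{ca}. As in that paper, the existence theorem of \cite{cm} (or \cite{tr}, if the space is empty) turns the criterion into a solvability statement.

\begin{cor}\label{exist}
If $\rho\notin\mathfrak S$ and \eqref{window} holds for some $(k,I)$, then \eqref{sing} has a solution.
\end{cor}

The proof of Theorem \ref{top} in \cite{ca} decomposes $\Sr$ into maximal strata and uses a description of their intersections, together with their CW structure. It starts from the top homology of the unweighted barycenter spaces (\cite{bc}, \cite{dm}), computes by induction the top homology of an auxiliary family of spaces, and ends with a Mayer--Vietoris argument in two cases. Battaglia \cite{ba} adapted this approach to barycenters of curves. Kallel \cite{ka} computed the Euler characteristic of $\Sr$, which gives a sufficient condition for non-contractibility but not a necessary one.

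Our proof needs none of these steps. We remove from $\Sr$ the cone of those measures to which $p_1$ can be added. A stratum can fail to be a manifold only where an atom vanishes or two atoms collide. At such a measure there is room for $p_1$, so all these measures have been removed. What remains is a finite union of relatively closed manifolds, and a nonempty union of this kind has nonzero compactly supported cohomology modulo two.

The closest earlier argument is that of Ahmedou, Hu, Wang and Zhang \cite[Section 3.3]{ahwz}. They treat the range corresponding to $\rho<4\pi$, where the space is a finite simplicial complex, by collapsing the star of the lightest vertex. This device is familiar from the theory of shifted complexes \cite{bk}, and our cone is the same star. Conical subspaces and compact supports are used in \cite{ka}, and the use of a fundamental class modulo two goes back to Bahri and Coron \cite{bc}. What we add is the observation that deleting the cone makes every stratum a manifold (Fact \ref{manifold}), and the resulting proof for all $\rho$.

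\medskip

The second part of \cite{ca} is a partial converse to Corollary \ref{exist}, which disproved a conjecture from \cite{ta}. For an index $j$ let
\[
\mathfrak S_j=\{4\pi\chi(J):\ J\subset\Sigma\setminus\{p_j\}\ \text{finite}\}.
\]
This set does not depend on $\alpha_j$.

\begin{thm}\label{non}
Fix $j$, the weights $\alpha_i\in(-1,0)$ for $i\neq j$, and a compact set $\Lambda\subset(0,\infty)\setminus\mathfrak S_j$. There is $\alpha_*\in(-1,0)$ such that \eqref{sing} has no solution when $\rho\in\Lambda$ and $-1<\alpha_j\leq\alpha_*$.
\end{thm}

The argument in \cite{ca} combines a comparison principle, the Brezis--Merle alternative \cite{bm}, the quantization theorems of \cite{ls}, \cite{bt} and \cite{bmo}, and a Pohozaev identity at $p_j$. We obtain the Pohozaev relation at every point of $\Sigma$ at once, by the symmetrization method of Ohtsuka and Suzuki (\cite{os1}, \cite{os2}). This gives both the quantization away from $p_j$ and the absence of an atom at $p_j$. The remaining mass is excluded by Jensen's inequality, used as in \cite[Theorem 1]{bm}. Neither device is new, and both are carried out here in full.

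Sections \ref{structure} and \ref{prooftop} prove Theorem \ref{top}. Section \ref{proofnon}, which is independent of them, proves Theorem \ref{non}.

\medskip

\textsl{Notations}. We write $\N=\{0,1,2,\ldots\}$. Manifolds have no boundary, and may be disconnected or empty. Homology and cohomology have coefficients in $\Z_2$, and $\check H^*$ is \v Cech (equivalently, Alexander--Spanier) cohomology. The open disc of radius $R$ about $0\in\mathbb R^2$ is $D_R$. Constants $C$ and $C_R$ may change from line to line.

\section{The structure of $\Sr$ outside a cone}\label{structure}

In this section $X=\Sr$ is assumed nonempty, that is, $r:=\rho/4\pi>\chi(p_1)$. We shall use that
\[
0<\chi(p_1)\leq\chi(q)\leq1\qquad\text{for all }q\in\Sigma .
\]

Call a pair $(k,I)$, with $k\in\N$ and $I\subseteq\{1,\ldots,m\}$, \textsl{admissible} if
\[
0<k+\sum_{i\in I}(1+\alpha_i)<r .
\]
There are finitely many admissible pairs. For such a pair, let $T$ be the closed simplex of nonnegative coefficients $t=(t_1,\ldots,t_k)$, $s=(s_i)_{i\in I}$ with total sum $1$. As in \cite{cm}, the \textsl{stratum} $\Sigma^{k,I}$ is the image of the continuous map
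\[
\Phi:\Sigma^k\times T\to X,\qquad\Phi(q,t,s)=\sum_{l=1}^kt_l\delta_{q_l}+\sum_{i\in I}s_i\delta_{p_i}.
\]
The map takes values in $X$ because $\chi\leq1$. Finally, set
\[
\cone=\{\sigma\in X:\ \chi(\supp\sigma\cup\{p_1\})<r\}.
\]

\begin{fct}\label{cone}
The space $X$ is the union of all the strata, and $\cone$ is the union of the strata with $1\in I$. Both are compact, $\cone$ is contractible, and $X$ is $p_1$-stable if and only if $X=\cone$.
\end{fct}

\begin{proof}
Let $J$ be a nonempty finite set with $\chi(J)<r$, made of $k$ regular points and of the points $p_i$, $i\in I$. Then $(k,I)$ is admissible, and $\Sigma^{k,I}$ contains every probability measure supported in $J$. Apply this to $J=\supp\sigma$ for $\sigma\in X$, and to $J=\supp\sigma\cup\{p_1\}$ for $\sigma\in\cone$. Conversely, a stratum with $1\in I$ lies in $\cone$, since $\chi\leq1$. This proves the first sentence, and compactness follows.

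We have $\delta_{p_1}\in\cone$, and $(\sigma,\tau)\mapsto(1-\tau)\sigma+\tau\delta_{p_1}$ contracts $\cone$ within itself. The last assertion is Definition \ref{stable}, because $\chi(p_1)<r$ and every nonempty finite $J$ with $\chi(J)<r$ is the support of an element of $X$.
\end{proof}

\begin{fct}\label{manifold}
For every admissible pair, $\Sigma^{k,I}\setminus\cone$ is a manifold of dimension $3k+\card(I)-1$.
\end{fct}

\begin{proof}
Let $\sigma=\Phi(q,t,s)$ and consider the list of points $q_1,\ldots,q_k,(p_i)_{i\in I}$. The sum of $\chi$ over this list, with repetitions, is less than $r$. Suppose that one coefficient vanishes or that two entries coincide. Then some entry can be replaced by $p_1$ in such a way that the list still contains $\supp\sigma$. The sum does not increase, because $p_1$ minimizes $\chi$. Hence $\sigma\in\cone$.

So on the open set $\Omega=\Phi^{-1}(X\setminus\cone)$ all the coefficients are positive and all the points are distinct. In particular $\Omega$ is open in $\Sigma^k\times\operatorname{int}T$, and is a manifold of the stated dimension. The symmetric group $S_k$ acts freely on $\Omega$ by permuting the pairs $(q_l,t_l)$, and its orbits are the fibres of $\Phi|_\Omega$.

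The map $\Phi$ is closed, since it goes from a compact space to a Hausdorff space. As $\Omega$ is a full preimage, $\Phi:\Omega\to\Sigma^{k,I}\setminus\cone$ is closed too, and so it is a quotient map. Therefore $\Sigma^{k,I}\setminus\cone$ is homeomorphic to the manifold $\Omega/S_k$.
\end{proof}

\section{Proof of Theorem \ref{top}}\label{prooftop}

We use \v Cech cohomology because it requires no local regularity of the spaces. Besides homotopy invariance and the exact sequence of a pair, we need three textbook properties; see \cite[Chapter 6]{sp} and \cite[Section 3.3]{ha}. In them, all pairs are compact Hausdorff.
\begin{enumerate}
\item[(a)] (Strong excision.) An inclusion $(Y',Z')\subseteq(Y,Z)$ with $Y'\setminus Z'=Y\setminus Z$ induces an isomorphism on $\check H^*$.
\item[(b)] One has $\check H^*(Y,Z)\cong H^*_c(Y\setminus Z)$. For $Z\subseteq Z'$, the map $\check H^*(Y,Z')\to\check H^*(Y,Z)$ corresponds to extension by zero.
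\item[(c)] (Poincar\'e duality.) If $N$ is a $d$-manifold, then $H^d_c(N)\cong H_0(N)$. For $V\subseteq N$ open, extension by zero corresponds to the map $H_0(V)\to H_0(N)$ induced by inclusion.
\end{enumerate}

\begin{lem}\label{detect}
Let $A$ and $Z$ be closed subsets of a compact Hausdorff space $Y$. Suppose that $N=A\setminus Z$ is a $d$-manifold and contains a nonempty open subset $V$ of $Y$. Then $\check H^d(Y,Z)\neq0$.
\end{lem}

\begin{proof}
Inclusions of pairs give a commutative square
\[
\begin{CD}
\check H^d(Y,Y\setminus V)@>>>\check H^d(Y,Z)\\
@VVV @VVV\\
\check H^d(A,A\setminus V)@>>>\check H^d(A,A\cap Z).
\end{CD}
\]
The left arrow is an isomorphism by (a). By (b) and (c), the bottom arrow is $H_0(V)\to H_0(N)$, which is not zero. So the upper right group is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
If $X=\Sr$ is empty, it is not contractible, and $J=\emptyset$ violates Definition \ref{stable}. Let $X$ be nonempty. If it is $p_1$-stable, then $X=\cone$ is contractible by Fact \ref{cone}.

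Otherwise $X\neq\cone$. Write
\[
X=\cone\cup A_1\cup\ldots\cup A_n
\]
with strata $A_1,\ldots,A_n$ and with $n$ as small as possible, so that $n\geq1$. The set
\[
V=X\setminus(\cone\cup A_2\cup\ldots\cup A_n)
\]
is open in $X$, is nonempty by minimality, and lies in $A_1\setminus\cone$. By Fact \ref{manifold} and Lemma \ref{detect}, $\check H^d(X,\cone)\neq0$ for $d=\dim(A_1\setminus\cone)$. Since $\cone$ is contractible, this group is the reduced cohomology of $X$ in degree $d$. Hence $X$ is not contractible.
\end{proof}

\begin{rem}
Any stratum $\Sigma^{k,I}$ with $1\notin I$ that is maximal under inclusion can serve as $A_1$. Indeed, take a measure whose support consists of $k$ regular points and the points $p_i$, $i\in I$. If it lies in $\Sigma^{k',I'}$, then $k+\card(I\setminus I')\leq k'$, so $\Sigma^{k,I}\subseteq\Sigma^{k',I'}$. By maximality the two sets are equal, and exchanging their roles gives $(k',I')=(k,I)$. Thus $\Sigma^{k,I}$ is not covered by the other strata. The reduced cohomology of $X$ is therefore nonzero in degree $3k+\card(I)-1$, which is the degree singled out in \cite{ca}.
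\end{rem}

\section{Proof of Theorem \ref{non}}\label{proofnon}

The ordering of the weights plays no role in this section. If the theorem fails, we are in the following situation.

\medskip

\noindent\textbf{Assumption $(\ast)$.} There are solutions $v_n$ of \eqref{mod} with parameters $\rho_n\to\rho\in\Lambda$ and $\alpha_{j,n}\to-1$, the other weights being fixed.

\medskip

By the Moser--Trudinger inequality, the right-hand side of \eqref{mod} belongs to $L^s$ for some $s>1$. So each $v_n$ is continuous on $\Sigma$ and smooth away from the points $p_i$. Let $f_n$ be this right-hand side and let $\mu_n=f_n\,dV_g$, a measure of mass $\rho_n$. After passing to a subsequence, $\mu_n$ converges weakly to a measure $\mu$ of mass $\rho$. We will show that $\mu=4\pi\sum_{q\in J}\chi(q)\delta_q$ for a finite set $J$ not containing $p_j$.

Green's formula gives constants $\lambda_n>0$ such that
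\begin{equation}\label{global}
f_n(x)=\lambda_n\,\widetilde h_n(x)\exp\left(-2\int_\Sigma G(x,y)\,d\mu_n(y)\right),
\end{equation}
where $\widetilde h_n$ is the function $\widetilde h$ of the $n$-th equation.

Fix $q\in\Sigma$. Let $a_n\in(-1,0]$ be the weight of $q$ in the $n$-th equation ($a_n=0$ if $q$ is regular), and let $a=\lim a_n$. Thus $a=-1$ if $q=p_j$, while $a_n=a=\chi(q)-1$ otherwise. Take an isothermal coordinate $z$ centred at $q$ and write $d\mu_n=F_n\,dz$. We only consider radii $R\leq1/2$ for which $\overline{D_R}$ lies in the chart and contains no singular point other than $q$.

The function $G$ is smooth off the diagonal, and $G(z,y)-\frac1{2\pi}\log|z-y|$ is smooth in the chart. Since the masses and the weights are bounded, \eqref{global} becomes
\begin{equation}\label{local}
F_n(z)=\lambda_n|z|^{2a_n}\exp\left(H_n(z)-\frac1\pi\int_{D_R}\log|z-y|\,d\mu_n(y)\right),\qquad z\in D_{R/2}\setminus\{0\},
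\end{equation}
where $\|H_n\|_{C^1(D_{R/2})}\leq C_R$ uniformly in $n$. We also record that
\begin{equation}\label{elem}
\sup_{y\in D_1}\int_{D_1}|z|^{-s}|z-y|^{-t}\,dz<\infty\qquad\text{if }s,t\geq0,\ s+t<2,
\end{equation}
because the integrand is at most $|z|^{-s-t}+|z-y|^{-s-t}$.

\begin{lem}\label{lambda}
Under $(\ast)$, $\lambda_n\to0$.
\end{lem}

\begin{proof}
Use \eqref{local} at $q=p_j$, with $R$ fixed. The logarithm there is not positive, so
\[
\rho_n\geq e^{-C_R}\lambda_n\int_{D_{R/2}}|z|^{2a_n}\,dz=e^{-C_R}\lambda_n\,\frac{\pi(R/2)^{2+2a_n}}{1+a_n}.
\]
The last fraction tends to $+\infty$.
\end{proof}

\begin{lem}\label{atoms}
At every point $q$, the mass $\mu(\{q\})$ equals $0$ or $4\pi(1+a)$. In particular $\mu(\{p_j\})=0$.
\end{lem}

\begin{proof}
Fix $\varphi\in C^\infty_c(D_2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $D_1$. For $0<\delta<R/4$ put $Y(z)=\varphi(z/\delta)\,z$. Then $|Y|\leq2\delta$, and the Lipschitz constant $L$ of $Y$ does not depend on $\delta$.

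For fixed $n$ we have $F_n=O(|z|^{2a_n})$, so the flux of $F_nY$ through $\partial D_\varepsilon$ is $O(\varepsilon^{2+2a_n})$ and vanishes as $\varepsilon\to0$. The divergence theorem and \eqref{local} give
\begin{multline*}
\int_{D_R}\big(\dv Y+2a_n\varphi(z/\delta)+Y\cdot\nabla H_n\big)\,d\mu_n\\
=\frac1\pi\iint_{D_R\times D_R}\frac{Y(z)\cdot(z-y)}{|z-y|^2}\,d\mu_n(y)\,d\mu_n(z).
\end{multline*}
The double integral converges absolutely: one has $|Y|F_n=O(|z|^{2a_n+1})=O(|z|^{a_n})$, and \eqref{elem} applies with $s=-a_n$, $t=1$. We may therefore exchange $z$ and $y$ and average. The right-hand side becomes
\[
\frac1{2\pi}\iint_{D_R\times D_R}K\,d\mu_n\,d\mu_n,\qquad K(z,y)=\frac{(Y(z)-Y(y))\cdot(z-y)}{|z-y|^2}.
\]

Now $|K|\leq L$, and $K=1$ almost everywhere on $D_\delta\times D_\delta$. Likewise $\dv Y+2a_n\varphi(z/\delta)$ is bounded by $2L+2$ and equals $2(1+a_n)$ on $D_\delta$. Hence
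\[
\left|2(1+a_n)\,\mu_n(D_\delta)-\frac1{2\pi}\,\mu_n(D_\delta)^2\right|\leq C\,\mu_n(D_R\setminus D_\delta)+C_R\,\delta ,
\]
with $C$ independent of $n$, $\delta$ and $R$. Take $\delta$ and $R$ outside the countable set of radii whose circles carry $\mu$-mass. Let $n\to\infty$, then $\delta\to0$, and then $R\to0$. Since $\mu(D_R\setminus\{0\})\to0$, the mass $M=\mu(\{q\})$ satisfies $M^2=4\pi(1+a)M$.
\end{proof}

\begin{lem}\label{rest}
If $q\neq p_j$ and $\mu(\{q\})=0$, then $\mu$ vanishes on a neighbourhood of $q$.
\end{lem}

\begin{proof}
Here $a_n=a>-1$. Put $t=1+a$ and choose $R$ with $\mu(\overline{D_R})<\pi t$. For large $n$, the mass $M_n=\mu_n(D_R)$ lies in $(0,\pi t)$. Apply Jensen's inequality to the probability measure $\nu_n=M_n^{-1}\mu_n|_{D_R}$. As $|z-y|\leq1$ for $z,y\in D_R$, we get
\[
\exp\left(-\frac1\pi\int_{D_R}\log|z-y|\,d\mu_n(y)\right)\leq\int|z-y|^{-M_n/\pi}\,d\nu_n(y)\leq\int|z-y|^{-t}\,d\nu_n(y).
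\]
Insert this in \eqref{local} and integrate in $z$, using \eqref{elem} with $s=-2a$, so that $s+t=1-a<2$. The result is $\mu_n(D_{R/2})\leq C_R\lambda_n$. By Lemma \ref{lambda}, $\mu(D_{R/2})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Assume $(\ast)$ and let $J$ be the set of atoms of $\mu$. By Lemma \ref{atoms}, $p_j\notin J$ and each $q\in J$ has mass $4\pi\chi(q)$. These masses are bounded away from zero, so $J$ is finite. By Lemma \ref{rest}, the set $\Sigma\setminus(J\cup\{p_j\})$ is $\mu$-null, and so is $\{p_j\}$. Therefore
\[
\rho=\mu(\Sigma)=4\pi\chi(J)\in\mathfrak S_j,
\]
which contradicts $\rho\in\Lambda$.
\end{proof}

\end{document}
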